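\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Cay}{\operatorname{Cay}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\Pc}{\operatorname{Pc}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cI}{\mathcal I}
\newcommand{\cR}{\mathcal R}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

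\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\title[Automorphism groups of Coxeter groups and special groups]{Finite witnesses and acylindrical hyperbolicity for automorphism groups of Coxeter groups and special groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We determine which finitely generated Coxeter groups have an acylindrically
hyperbolic automorphism group, answering a question of Fournier-Facio. They are
those with exactly one infinite irreducible component, that component being
non-affine. We also prove that acylindrical hyperbolicity passes from $G$ to
$\Aut(G)$ when $G$ is virtually compact special, and more generally when $G$ is
virtually a hierarchically hyperbolic group with cobounded product regions.
This answers a question of Genevois for these classes. Both results rest on a
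criterion modeled on the finite star bases of Paolini and Rabideau. If a group
acts on a hyperbolic space and a non-virtually-cyclic normal subgroup has a WPD
element, then the whole group has one exactly when some finite subset of the
normal subgroup has finite centralizer. As an application, every finitely
generated Coxeter group which is not virtually abelian has property $R_\infty$
and an infinite-dimensional space of $\Aut$-invariant homogeneous
quasimorphisms.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A group is \emph{acylindrically hyperbolic}, in the sense of Osin
\cite{Osin2016}, if it has a non-elementary acylindrical action on a hyperbolic
space. Genevois proved that the automorphism group of a one-ended hyperbolic
group has this property, and asked whether the same holds for every finitely
generated acylindrically hyperbolic group \cite[Question~1.1]{Genevois2019}.
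Positive answers have since been obtained for infinitely-ended groups and many
relatively hyperbolic groups \cite{GenevoisHorbez2021}, for graph products
\cite{Genevois2024,EscalierHorbez2024}, and for generalized Higman groups
\cite{SorokoVaskou2026}.

\smallskip
The results on graph products cover right-angled Coxeter groups and
right-angled Artin groups. Each of these families sits in a much larger one,
and we treat the two resulting questions. The first was posed by Fournier-Facio
and is recorded in \cite[Section~4]{Soroko2026}.
\begin{enumerate}[(1)]
\item For which Coxeter groups $W$ is $\Aut(W)$ acylindrically hyperbolic?
\item If $G$ is acylindrically hyperbolic and virtually compact special, in the
sense of \cite{HaglundWise2008}, is $\Aut(G)$ acylindrically hyperbolic?
\end{enumerate}
All Coxeter groups in this paper are finitely generated.

Our method comes from the work of Paolini and Rabideau on graph products over
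infinite graphs \cite{PaoliniRabideau2026}. They show that a single finite
datum, a \emph{finite star base}, controls both centralizers and geometry. For
an irreducible graph it exists exactly when some finite subset of the group has
trivial centralizer \cite[Proposition~3.12]{PaoliniRabideau2026}. Moreover, a
suitable element whose support runs through the star base satisfies the weak
proper discontinuity (WPD) condition on a Bass--Serre tree
\cite[Lemma~3.7]{PaoliniRabideau2026}. We carry this idea over to normal
subgroups. If $N$ is a normal subgroup of $K$, we call a finite set
$F\subseteq N$ a \emph{finite witness} for $(K,N)$ if the centralizer $C_K(F)$
is finite.

\begin{theorem}\label{thm:intro-witness}
Let $K$ act on a hyperbolic space, and let $N$ be a normal subgroup which is
not virtually cyclic. Suppose that some element of $N$ is loxodromic and WPD
for the action of $N$. Then $K$ is acylindrically hyperbolic if and only if
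$(K,N)$ has a finite witness.
\end{theorem}

A more precise form is Theorem~\ref{thm:witness}. The proof builds one element
whose word runs through the witness, and shows that it is WPD for the action of
$K$. When $G$ is finitely generated with finite center, a generating set
provides a finite witness for $(\Aut(G),\Inn(G))$. It then remains to find an
action of $\Aut(G)$ on a hyperbolic space for which $G$ has a WPD element. No
description of the automorphisms of $G$ is needed. The closest earlier
statements are the criteria of \cite[Section~3]{Genevois2019} and
\cite[Section~3]{GenevoisHorbez2021}. These concern trees, and require control
of the automorphisms which fix a given element.

\subsection{Coxeter groups}
Our first main result is a complete answer to question~(1).

\begin{theorem}\label{thm:intro-coxeter}
For a finitely generated Coxeter group $W$, the following are equivalent:
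\begin{enumerate}[(1)]
\item $\Aut(W)$ is acylindrically hyperbolic;
\item $W$ is acylindrically hyperbolic;
\item $W$ has exactly one infinite irreducible component, and this component is
not affine.
\end{enumerate}
\end{theorem}

We prove this as Theorem~\ref{thm:coxeter}. The equivalence of (2) and (3) is
known from \cite{CapraceFujiwara2010,Sisto2018}; the new implication is
(3)$\Rightarrow$(1). The space we use is the graph whose vertices are the
involutions of $W$, two of them being adjacent when they generate a finite
group. It is a variant of the crossing graphs studied by Hagen \cite{Hagen2014}
and used for graph products by Genevois \cite{Genevois2024}.

The implication (3)$\Rightarrow$(1) was known for right-angled Coxeter groups
and other graph products \cite{Genevois2024,EscalierHorbez2024}. For relatively
hyperbolic Coxeter groups it follows from \cite{GenevoisHorbez2021} and
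\cite{BHSCoxeter}. Soroko recently proved it for strongly rigid Coxeter systems
\cite[Theorem~5]{Soroko2026}, for which $\Out(W)$ is finite and $\Aut(W)$ acts
on the Davis complex. Theorem~\ref{thm:intro-coxeter} makes no assumption on
$\Out(W)$.

\subsection{Special groups and hierarchically hyperbolic groups}
For a torsion-free group there is no graph of involutions, and the invariant
space has to be found differently. Let $S$ be a finite generating set of $G$.
A finite family $\cP$ of subgroups is \emph{admissible} if
$\Cay(G,S\cup\bigcup\cP)$ is hyperbolic and the action of $G$ on it is
acylindrical and non-elementary. An admissible family is \emph{characteristic}
if $\varphi(P)$ has bounded orbits on this graph for every $P\in\cP$ and
$\varphi\in\Aut(G)$. No uniformity in $\varphi$ is required. The condition
holds automatically if no member of $\cP$ is virtually cyclic or acylindrically
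hyperbolic.

\begin{theorem}\label{thm:intro-general}
Let $G$ be a finitely presented acylindrically hyperbolic group. Suppose that
$G$ splits over a virtually cyclic subgroup, or that $G$ has a characteristic
admissible family. Then $\Aut(G)$ is acylindrically hyperbolic.
\end{theorem}

The two cases are Proposition~\ref{prop:split} and Theorem~\ref{thm:general}.
In the first we use a canonical JSJ tree, as in \cite{Genevois2019}. If there
is no such splitting, the Bestvina--Paulin method
\cite{Bestvina1988,Paulin1991} bounds all automorphisms, up to conjugation, on
any given finite set. We show that one finite set suffices to bound them on all
of $\bigcup\cP$, and deduce that $\Aut(G)$ has a Cayley graph quasi-isometric
to $\Cay(G,S\cup\bigcup\cP)$. Together with the largest acylindrical actions of
Abbott--Behrstock--Durham \cite{ABD2021}, this answers question~(2).

\begin{theorem}\label{thm:intro-special}
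Let $G$ be an acylindrically hyperbolic group. Suppose that some finite-index
subgroup of $G$ is of one of the following kinds:
\begin{enumerate}[(a)]
\item the fundamental group of a compact special cube complex;
\item a group acting geometrically on a $\mathrm{CAT}(0)$ cube complex with a
factor system;
\item a hierarchically hyperbolic group with cobounded product regions.
\end{enumerate}
Then $\Aut(G)$ is acylindrically hyperbolic.
\end{theorem}

See Theorem~\ref{thm:special}; the terminology in (c) is explained in
Definition~\ref{def:cobounded}. We do not know whether the coboundedness
assumption can be dropped, and we make no claim about Genevois' question for
arbitrary finitely generated groups.

\subsection{Twisted conjugacy and quasimorphisms}
A group $G$ has \emph{property $R_\infty$} if, for each $\varphi\in\Aut(G)$,
the relation $g\sim xg\varphi(x)^{-1}$ has infinitely many classes. By known
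arguments \cite{LevittLustig2000,FournierFacioWade2023}, all groups covered by
Theorems~\ref{thm:intro-general} and~\ref{thm:intro-special} have this property
and carry many $\Aut$-invariant quasimorphisms. For Coxeter groups we can allow
several infinite components.

\begin{corollary}\label{cor:intro-applications}
Let $W$ be a finitely generated Coxeter group which is not virtually abelian.
Then $W$ has property $R_\infty$, and its space of $\Aut(W)$-invariant
homogeneous quasimorphisms is infinite-dimensional.
\end{corollary}

This appears as Corollary~\ref{cor:coxeter-applications}. Property $R_\infty$
for Coxeter groups whose outer automorphisms are length-preserving is studied
in \cite{Soroko2026}.

\subsection{Organization of the paper}
Section~\ref{sec:preliminaries} records the results we quote on hyperbolic
spaces, trees and Coxeter groups. Section~\ref{sec:witness} proves the finite
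witness criterion, and Section~\ref{sec:coxeter} applies it to Coxeter groups.
Section~\ref{sec:general}, which is independent of Section~\ref{sec:coxeter},
proves Theorem~\ref{thm:intro-general}. Section~\ref{sec:applications} deduces
Theorem~\ref{thm:intro-special} and Corollary~\ref{cor:intro-applications}.

\section{Preliminaries}\label{sec:preliminaries}

We write $\ad(g)$ for the inner automorphism $x\mapsto gxg^{-1}$. Hyperbolic
spaces are geodesic, actions are by isometries, and splittings are non-trivial.

\subsection{Hyperbolic spaces}
The Gromov product is denoted by $(x\cdot y)_z$. An isometry is \emph{elliptic}
if it has bounded orbits. A loxodromic isometry $h$ has attracting and
repelling boundary points $h^+$ and $h^-$, and two loxodromic isometries are
\emph{independent} if these pairs are disjoint. We use the following standard
consequences of thin triangles; see for instance \cite{CDP1990}.

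\begin{fact}\label{fact:hyperbolic}
For each hyperbolic space $X$ there is a constant $c\geq1$ with the following
properties.
\begin{enumerate}[(1)]
\item Let $C\geq0$ and $\lambda>0$. Suppose that a sequence $(x_i)_{i\in\Z}$
satisfies $(x_{i-1}\cdot x_{i+1})_{x_i}\leq C$ and
$d(x_i,x_{i+1})\geq2C+c+\lambda$ for all $i$. Then
$d(x_i,x_j)\geq\lambda|i-j|$, and every geodesic from $x_i$ to $x_j$ passes
within $C+c$ of $x_l$ whenever $i\leq l\leq j$.
\item Let $\gamma\colon[0,L]\to X$ be a geodesic, and let $u$ be an isometry
moving both endpoints by at most $\varepsilon$. Then there is
$t(u)\in[-\varepsilon,\varepsilon]$ such that
\[
 d\bigl(u\gamma(s),\gamma(s+t(u))\bigr)\leq c
 \qquad\text{for }2\varepsilon+c\leq s\leq L-2\varepsilon-c.
\]
If $u$ is elliptic, one may take $t(u)=0$.
\item A group of isometries with bounded orbits has an orbit of diameter at
most~$c$.
\end{enumerate}
\end{fact}

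\subsection{Acylindrical hyperbolicity}
An action of $G$ on $X$ is \emph{acylindrical} if for each $\varepsilon$ there
are $R(\varepsilon)$ and $m(\varepsilon)$ such that, whenever
$d(x,y)\geq R(\varepsilon)$, at most $m(\varepsilon)$ elements of $G$ move both
$x$ and $y$ by at most $\varepsilon$. Fix a base point $o\in X$. A loxodromic
element $h\in G$ is \emph{WPD for the action of $G$} if for each $\varepsilon$
there is $n\geq1$ such that
\begin{equation}\label{eq:wpd}
 \{u\in G: d(o,uo)\leq\varepsilon,\ d(h^no,uh^no)\leq\varepsilon\}
 \quad\text{is finite.}
\end{equation}
This does not depend on $o$. When $X$ is hyperbolic, \eqref{eq:wpd} then holds
for all sufficiently large $n$. Indeed, an isometry moving $o$ and $h^no$ by at
most $\varepsilon$ moves all of $o,ho,\dots,h^no$ by an amount bounded
independently of $n$.

An element is \emph{generalized loxodromic} if it is loxodromic for some
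acylindrical action on a hyperbolic space. This property is preserved by
automorphisms.

\begin{fact}[{\cite[Theorems~1.1 and~1.2, Corollary~6.9, Section~7]{Osin2016}}]
\label{fact:osin}
\leavevmode
\begin{enumerate}[(1)]
\item A group acting acylindrically on a hyperbolic space has bounded orbits,
or is virtually cyclic and contains a loxodromic element, or contains two
independent loxodromic elements. In the last case the action is called
non-elementary, and the common centralizer of two such elements is finite.
\item A group which is not virtually cyclic, and which has a loxodromic WPD
element for some action on a hyperbolic space, is acylindrically hyperbolic.
\item In a non-elementary acylindrical action on a hyperbolic space, every
infinite commensurated subgroup acts non-elementarily. This applies in
particular to infinite normal subgroups.
\item An acylindrically hyperbolic group is non-amenable, has finite center,
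and is not a direct product of two infinite groups.
\end{enumerate}
\end{fact}

\begin{fact}\label{fact:elementary}
Let $h\in G$ be loxodromic and WPD for an action of $G$ on a hyperbolic space.
\begin{enumerate}[(1)]
\item There is a unique maximal virtually cyclic subgroup $E(h)$ containing
$h$. It consists of the $x\in G$ such that $xh^ix^{-1}=h^j$ for some non-zero
$i,j$ \cite[Lemma~6.5 and Corollary~6.6]{DGO2017}.
\item If $x\notin E(h)$, then $h$ and $xhx^{-1}$ are independent
\cite[Proposition~6]{BestvinaFujiwara2002}.
\item If $G$ is finitely generated, then $h$ is a Morse element of $G$
\cite{Sisto2016}.
\end{enumerate}
Moreover, an acylindrically hyperbolic group without non-trivial finite normal
subgroups has a generalized loxodromic element $g$ with $E(g)=\langle g\rangle$
\cite[Lemma~5.6]{Hull2016}.
\end{fact}

\begin{lemma}\label{lem:transfer}
Let $G$ be finitely generated. Let $H$ be either a characteristic subgroup of
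finite index, or the quotient of $G$ by a finite characteristic subgroup. If
$H$ and $\Aut(H)$ are acylindrically hyperbolic, then so is $\Aut(G)$.
\end{lemma}

\begin{proof}
We first show that the natural map $\rho\colon\Aut(G)\to\Aut(H)$ has finite
kernel. Let $\varphi\in\ker\rho$ and $g\in G$. In the first case
$g^{-1}\varphi(g)$ lies in $C_G(H)$, which is finite because $Z(H)$ is. In the
second case it lies in the finite kernel of $G\to H$. Either way, each
generator of $G$ has finitely many possible images under $\varphi$.

The image of $\rho$ contains the infinite normal subgroup $\Inn(H)$ of
$\Aut(H)$. By Fact~\ref{fact:osin}(3), a non-elementary acylindrical action of
$\Aut(H)$ therefore pulls back to a non-elementary action of $\Aut(G)$. This
action is acylindrical because $\ker\rho$ is finite.
\end{proof}

\subsection{Actions on trees}
The next two results are used only in Section~\ref{sec:general}. An \emph{arc
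stabilizer} is the pointwise stabilizer of a non-degenerate arc.

\begin{fact}[{\cite[Theorem~5.1 and Corollary~5.2]{Guirardel2008}}]
\label{fact:rips}
Let a finitely generated group $G$ act minimally on an $\R$-tree which is
neither a point nor a line. Suppose that arc stabilizers are finitely generated
and satisfy the ascending chain condition, and that none of them is conjugate
to a proper subgroup of itself. Then $G$ splits over a subgroup $H$ which has a
normal subgroup $H_0$ fixing a non-degenerate arc, with $H/H_0$ virtually
cyclic.
\end{fact}

Let $T$ be a minimal simplicial $G$-tree with two-ended edge stabilizers. A
\emph{cylinder} is the union of all edges whose stabilizers lie in a given
commensurability class; it is a subtree. The \emph{tree of cylinders} $T_c$ is
the bipartite tree whose vertices are the cylinders and those vertices of $T$
which lie in at least two cylinders, with adjacency given by membership.

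\begin{fact}\label{fact:jsj}
Let $G$ be finitely presented and one-ended, and suppose that $G$ splits over a
two-ended subgroup. Then $G$ has a minimal JSJ tree $T$ over the class of
virtually cyclic subgroups, and the following hold.
\begin{enumerate}[(1)]
\item If $T$ is a point, then $G$ is virtually $\Z^2$ or maps with finite
kernel onto the fundamental group of a compact hyperbolic $2$-orbifold
\cite[Theorems~2.16 and~6.5]{GuirardelLevitt2017}.
\item Otherwise $T_c$ is minimal and depends only on the deformation space of
$T$. In particular, for each $\varphi\in\Aut(G)$ there is an isometry $f$ of
$T_c$ with $f(gx)=\varphi(g)f(x)$ for all $g$ and $x$
\cite[Theorem~1 and Section~4]{GuirardelLevitt2011}.
\end{enumerate}
\end{fact}

\subsection{Coxeter groups}
Let $(W,S)$ be a Coxeter system with $S$ finite. A \emph{reflection} is a
conjugate of an element of $S$, and a \emph{parabolic subgroup} is a conjugate
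of $\langle T\rangle$ for some $T\subseteq S$. Every subset $A\subseteq W$ lies
in a smallest parabolic subgroup $\Pc(A)$. The \emph{presentation graph} has
vertex set $S$, and joins $s$ to $t$ when $st$ has finite order. If it is
disconnected, then $W$ is a non-trivial free product.

\begin{fact}[{\cite{Davis2008}}]\label{fact:davis}
The group $W$ acts properly and cocompactly on its Davis complex $\Sigma$,
which is a proper $\mathrm{CAT}(0)$ space with $1$-skeleton $\Cay(W,S)$.
\begin{enumerate}[(1)]
\item Point stabilizers are finite parabolic subgroups, and every finite
subgroup fixes a point.
\item The \emph{wall} $\Fix(r)$ of a reflection $r$ is convex and separates
$\Sigma$ into two components. The family of walls is locally finite.
\item The edge $\{w,ws\}$ meets exactly one wall, that of $wsw^{-1}$, and meets
it at its midpoint. Every wall crossed by a geodesic edge path separates the
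endpoints of the path.
\end{enumerate}
\end{fact}

\begin{fact}\label{fact:irreducible}
An infinite irreducible Coxeter group has trivial center and no non-trivial
finite normal subgroup. It is virtually abelian if it is affine, and
acylindrically hyperbolic otherwise.
\end{fact}

\begin{proof}
For the center and the affine case, see \cite{Davis2008}. The parabolic closure
of a finite normal subgroup is finite and normal, so it equals
$\langle T\rangle$ for some $T\subsetneq S$. Normality forces $T$ to commute
with $S\setminus T$, whence $T=\varnothing$. In the non-affine case $W$
contains a rank-one isometry of $\Sigma$ \cite{CapraceFujiwara2010} and is not
virtually cyclic, so it is acylindrically hyperbolic by \cite{Sisto2018}.
\end{proof}

\section{Finite witnesses}\label{sec:witness}

\begin{definition}
Let $N$ be a normal subgroup of $K$. A \emph{finite witness} for $(K,N)$ is a
finite set $F\subseteq N$ such that $C_K(F)$ is finite.
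\end{definition}

Normality is used as follows. Suppose that $u\in K$ almost fixes a segment $I$
and also its translate $pI$, where $p\in N$. Then $u^{-1}p^{-1}up$ almost fixes
$I$ and belongs to $N$, so the WPD condition for $N$ applies to it. We
construct an axis containing enough translates of $I$ for the elements $p$ to
generate a subgroup containing the witness.

\begin{theorem}\label{thm:witness}
Let $K$ act on a hyperbolic space $X$, and let $N$ be a normal subgroup which
is not virtually cyclic. Suppose that some $h\in N$ is loxodromic and WPD for
the action of $N$. The following are equivalent.
\begin{enumerate}[(1)]
\item Some element of $N$ is loxodromic and WPD for the action of $K$ on $X$.
\item $K$ is acylindrically hyperbolic.
\item $(K,N)$ has a finite witness.
\end{enumerate}
\end{theorem}

\begin{proof}
Fact~\ref{fact:osin}(2) gives (1)$\Rightarrow$(2). If (2) holds, then by
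Fact~\ref{fact:osin}(3) the subgroup $N$ contains two independent loxodromic
elements for some acylindrical action of $K$. They form a finite witness by
Fact~\ref{fact:osin}(1).

Assume (3), and let $F$ be a finite witness. Let $E(h)$ be computed in $N$, and
choose $a\in N\setminus E(h)$. Replacing each $f\in F\cap E(h)$ by the two
elements $a$ and $af$ does not enlarge $C_K(F)$, so we may assume that
$F\cap E(h)=\varnothing$. Put $f_1=1$, write $F=\{f_2,\dots,f_k\}$, and extend
$(f_j)$ to a $k$-periodic sequence indexed by $\Z$. By
Fact~\ref{fact:elementary}(2), we have $f_j^{-1}h^-\neq h^+$ for every $j$.

\smallskip\noindent
\emph{Construction of the element.}
Fix $o\in X$, and let $c$ be as in Fact~\ref{fact:hyperbolic}. As $n\to\infty$,
the points $f_j^{-1}h^{-n}o$ and $h^nf_{j+1}o$ converge to distinct boundary
points. Hence there is $C$ such that
\begin{equation}\label{eq:corners}
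 (f_j^{-1}h^{-n}o\cdot h^nf_{j+1}o)_o\leq C
 \qquad\text{for all }j\in\Z\text{ and }n\geq1.
\end{equation}
Set
\[
 \varepsilon_0=2C+4c+1,
 \qquad
 \varepsilon_1=\varepsilon_0+2\max_jd(o,f_jo).
\]
These constants do not depend on $n$. We can therefore fix $n$ so large that
$d(o,h^nf_jo)\geq2C+c+1$ for all $j$, and that the set
\[
 \Phi=\{v\in N:d(o,vo)\leq2\varepsilon_1,\ d(h^no,vh^no)\leq2\varepsilon_1\}
\]
is finite. Define $p_j\in N$ for $j\in\Z$ by $p_0=1$ and $p_j=p_{j-1}h^nf_j$,
and put
\[
 g=p_k=h^nf_1h^nf_2\cdots h^nf_k,
 \qquad x_j=p_jo.
\]
Then $gx_j=x_{j+k}$. By \eqref{eq:corners}, Fact~\ref{fact:hyperbolic}(1)
applies to $(x_j)$ with $\lambda=1$, so $g$ is loxodromic. Since $p_1=h^n$, the
subgroup $\langle p_1,\dots,p_k\rangle$ contains $F$. Consequently
\begin{equation}\label{eq:prefix-centralizer}
 C_K(\{p_1,\dots,p_k\})\quad\text{is finite.}
\end{equation}

\smallskip\noindent
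\emph{The WPD condition.}
Let $\varepsilon\geq0$. For $M\geq2$, let $\gamma$ be a geodesic from $g^{-M}o$
to $g^Mo$. Each of $x_0,\dots,x_{k+1}$ lies within $C+c$ of a point
$\gamma(s_j)$. Take $M$ large enough that these points are at distance at least
$2\varepsilon+c$ from both ends of $\gamma$. Let $\mathcal E$ be the set of
elements of $K$ which move both ends of $\gamma$ by at most $\varepsilon$. It
suffices to prove that $\mathcal E$ is finite, since conjugating by $g^M$ then
gives \eqref{eq:wpd} for $g$, with exponent $2M$.

Using Fact~\ref{fact:hyperbolic}(2), divide $\mathcal E$ into finitely many
classes so that $|t(e)-t(e')|\leq1$ whenever $e$ and $e'$ lie in the same
class. Fix $e\in\mathcal E$, let $e'$ range over its class, and put
$u=e^{-1}e'$. Then $u$ moves each $\gamma(s_j)$ by at most $2c+1$, and so it
moves each of $x_0,\dots,x_{k+1}$ by at most $\varepsilon_0$.

Let $0\leq j\leq k$. The element $p_j^{-1}up_j$ moves the points
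$p_j^{-1}x_j=o$ and $p_j^{-1}x_{j+1}=h^nf_{j+1}o$ by at most $\varepsilon_0$.
Hence it moves $o$ and $h^no$ by at most $\varepsilon_1$. The case $j=0$ says
that $u$ does so too. As $N$ is normal, we conclude that
\[
 u^{-1}p_j^{-1}up_j\in\Phi\qquad(1\leq j\leq k).
\]
Thus the tuple $(u^{-1}p_j^{-1}u)_{1\leq j\leq k}$ takes finitely many values.
If $u$ and $u'$ give the same tuple, then $u'u^{-1}$ centralizes
$p_1,\dots,p_k$. By \eqref{eq:prefix-centralizer}, there are finitely many
possibilities for $u$. So each class is finite, and therefore $\mathcal E$ is
finite.
\end{proof}

An action of $\Aut(G)$ induces an action of $G$ through the homomorphism $\ad$.

\begin{corollary}\label{cor:invariant-space}
Let $G$ be finitely generated and not virtually cyclic. Suppose that $\Aut(G)$
acts on a hyperbolic space, and that the induced action of $G$ has a loxodromic
WPD element. Then $\Aut(G)$ is acylindrically hyperbolic.
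\end{corollary}

\begin{proof}
By Fact~\ref{fact:osin}, the center $Z(G)$ is finite. Hence $\Inn(G)$ is not
virtually cyclic, and it has a loxodromic WPD element for its own action. Let
$S$ be a finite generating set of $G$. An automorphism $\varphi$ commutes with
$\ad(s)$ exactly when $\varphi(s)\in sZ(G)$. So $\ad(S)$ is a finite witness
for $(\Aut(G),\Inn(G))$, and Theorem~\ref{thm:witness} applies.
\end{proof}

\section{Automorphism groups of Coxeter groups}\label{sec:coxeter}

An automorphism of a Coxeter group need not preserve the set of reflections.
We therefore work with all involutions.

\begin{definition}
The \emph{involution graph} $\cI$ of $W$ has the involutions of $W$ as
vertices. Two distinct involutions are adjacent if they generate a finite
subgroup. We denote by $\cR$ the subgraph induced on the reflections.
\end{definition}

The group $\Aut(W)$ acts on $\cI$, and the induced action of $W$ is by
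conjugation, written $w\cdot a=waw^{-1}$. By Fact~\ref{fact:davis}(1), two
involutions are equal or adjacent exactly when they have a common fixed point
in $\Sigma$.

\begin{lemma}\label{lem:involution-graph}
Suppose that the presentation graph of $(W,S)$ is connected. Then $\cR$ and
$\cI$ are connected and hyperbolic, and the inclusion $\cR\to\cI$ is a
$W$-equivariant quasi-isometry.
\end{lemma}

\begin{proof}
For $w\in W$, the set $wSw^{-1}$ spans a connected subgraph of $\cR$ of
diameter at most $|S|$. The sets associated with $w$ and $ws$ share the vertex
$wsw^{-1}$. Hence $\cR$ is connected.

For each involution $a$, choose a reflection $r_a\in\Pc(a)$, with $r_a=a$ if
$a$ is a reflection. Point stabilizers in $\Sigma$ are parabolic, so
$\Fix(a)\subseteq\Fix(r_a)$. It follows that $a$ is equal or adjacent to $r_a$,
and that $a\mapsto r_a$ is a $1$-Lipschitz retraction onto $\cR$. Thus $\cI$ is
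connected and the inclusion is a quasi-isometry.

It remains to show that $\cR$ is hyperbolic. Let $r,r'$ be reflections. Choose
vertices $x,x'$ of $\Cay(W,S)$ which are endpoints of edges meeting $\Fix(r)$
and $\Fix(r')$, respectively. Let $r_1,\dots,r_l$ be the reflections whose
walls are crossed, in order, by a geodesic edge path from $x$ to $x'$. Put
$r_0=r$ and $r_{l+1}=r'$. Consecutive terms lie in a common set $wSw^{-1}$, so
$d_{\cR}(r_i,r_{i+1})\leq|S|$.

Let $p$ be any edge path in $\cR$ from $r$ to $r'$. The walls of its vertices,
together with a half-edge from $x$ to $\Fix(r)$ and a half-edge from $x'$ to
$\Fix(r')$, form a connected subset of $\Sigma$ containing $x$ and $x'$. For
$1\leq i\leq l$, the wall of $r_i$ separates $x$ from $x'$, so it meets this
subset. If it meets one of the half-edges, then $r_i$ is $r$ or $r'$. In every
case $r_i$ lies within distance $1$ of $p$.

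Apply this also to a geodesic $q$ from $r$ to $r'$. We obtain vertices $q_i$ of
$q$ with $d_{\cR}(q_i,r_i)\leq1$, where $q_0=r$ and $q_{l+1}=r'$. Consecutive
vertices $q_i$ are at most $|S|+2$ apart, so every point of $q$ is within
$|S|+2$ of one of them. Hence $q$ lies in the $(|S|+4)$-neighborhood of $p$.
Taking for $p$ the union of two sides of a geodesic triangle shows that
triangles are uniformly thin.
\end{proof}

\begin{lemma}\label{lem:coxeter-wpd}
Suppose that $W$ is infinite, irreducible and non-affine, and that its
presentation graph is connected. Then the action of $W$ on $\cI$ has a
loxodromic WPD element.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:involution-graph}, we may work in $\cR$. By
Facts~\ref{fact:irreducible} and~\ref{fact:elementary}, there is a generalized
loxodromic element $g\in W$ with $E(g)=\langle g\rangle$. Let
$\ell\subseteq\Sigma$ be an axis of $g$, let $\tau>0$ be its translation
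length, and let $\pi\colon\Sigma\to\ell$ be the nearest-point projection. As
$g$ is Morse, $\ell$ bounds no flat half-plane. It is therefore contracting
\cite[Theorem~5.4]{BestvinaFujiwara2009}. By
\cite[Section~3]{BestvinaFujiwara2009}, there is $D>0$ such that
\begin{equation}\label{eq:contracting}
 d(\pi(y),\pi(z))\geq D
 \ \Longrightarrow\
 [y,z]\text{ passes within $D$ of $\pi(y)$ and of $\pi(z)$.}
\end{equation}

We claim that the projections of walls to $\ell$ have uniformly bounded
diameter. By convexity and \eqref{eq:contracting}, a wall whose projection has
diameter greater than $D$ meets the $D$-neighborhood of $\ell$. By local
finiteness, such walls fall into finitely many $\langle g\rangle$-orbits. So it
is enough to show that each wall has bounded projection.

Suppose that $\pi(\Fix(r))$ is unbounded, and fix $o\in\ell$. By
\eqref{eq:contracting}, the wall comes within $D$ of an unbounded subset of
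$\ell$. Hence $r$ moves $g^io$ by at most $2(D+\tau)$ for infinitely many $i$.
Since the action is proper, two of the corresponding elements $g^{-i}rg^i$
coincide. Then $r$ commutes with a non-trivial power of $g$, so
$r\in E(g)=\langle g\rangle$. This is impossible for an involution, and the
claim follows.

Let $B>0$ bound the diameters of these projections. The walls of adjacent
reflections intersect, so for $y\in\Fix(r)$ and $y'\in\Fix(r')$ we have
\begin{equation}\label{eq:projection-lipschitz}
 d(\pi(y),\pi(y'))\leq B\bigl(d_{\cR}(r,r')+1\bigr).
\end{equation}
Fix a reflection $r$ and a point $y\in\Fix(r)$. Applying
\eqref{eq:projection-lipschitz} to $y$ and $g^ny$ gives
$d_{\cR}(r,g^n\cdot r)\geq|n|\tau/B-1$. Thus $g$ is loxodromic on $\cR$.

Given $\varepsilon\geq0$, put $B'=B(\varepsilon+1)$ and choose $n$ with
$n\tau\geq D+2B'$. Suppose that $w\in W$ moves the vertices $r$ and
$g^n\cdot r$ by at most $\varepsilon$. By \eqref{eq:projection-lipschitz}, the
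points $\pi(wy)$ and $\pi(wg^ny)$ lie within $B'$ of $\pi(y)$ and $\pi(g^ny)$,
respectively. They are therefore at least $D$ apart. By
\eqref{eq:contracting}, the segment $w[y,g^ny]$ meets the closed ball of radius
$D+B'$ about $\pi(y)$. This ball and the segment $[y,g^ny]$ are compact, so
properness leaves finitely many possibilities for $w$.
\end{proof}

\begin{theorem}\label{thm:coxeter}
For a finitely generated Coxeter group $W$, the following are equivalent.
\begin{enumerate}[(1)]
\item $\Aut(W)$ is acylindrically hyperbolic.
\item $W$ is acylindrically hyperbolic.
\item $W$ has exactly one infinite irreducible component, and this component is
not affine.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1). Then $W$ is infinite, and $Z(W)$ is finite by
Fact~\ref{fact:irreducible}. So $\Inn(W)$ is an infinite normal subgroup of
$\Aut(W)$, and has a non-elementary acylindrical action by
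Fact~\ref{fact:osin}(3). Pulling this action back to $W$ gives (2). The
implication (2)$\Rightarrow$(3) follows from Fact~\ref{fact:osin}(4), as affine
Coxeter groups are amenable.

Assume (3), and write $W=W_0\times W_1$, where $W_0$ is the infinite component
and $W_1$ is finite. By Fact~\ref{fact:irreducible}, the group $W_0$ is
acylindrically hyperbolic and $W_1$ is the largest finite normal subgroup of
$W$. By Lemma~\ref{lem:transfer}, it suffices to treat $\Aut(W_0)$.

If the presentation graph of $W_0$ is disconnected, then $W_0$ is a free
product which is not virtually cyclic. It has infinitely many ends, and
$\Aut(W_0)$ is acylindrically hyperbolic by
\cite[Theorem~1.1]{GenevoisHorbez2021}. If the presentation graph is connected,
Lemmas~\ref{lem:involution-graph} and~\ref{lem:coxeter-wpd} show that
Corollary~\ref{cor:invariant-space} applies to the involution graph of $W_0$.
\end{proof}

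\section{Splittings and admissible families}\label{sec:general}

We now prove Theorem~\ref{thm:intro-general}. The space to which
Corollary~\ref{cor:invariant-space} is applied will be a tree if $G$ splits
over a two-ended subgroup, and a Cayley graph of $\Aut(G)$ if $G$ has no
virtually cyclic splitting.

\subsection{Groups which split}

\begin{proposition}\label{prop:split}
Let $G$ be a finitely presented acylindrically hyperbolic group which splits
over a virtually cyclic subgroup. Then $\Aut(G)$ is acylindrically hyperbolic.
\end{proposition}

\begin{proof}
The conclusion holds if $G$ has infinitely many ends
\cite[Theorem~1.1]{GenevoisHorbez2021}, and if $G$ is one-ended and hyperbolic
\cite[Theorem~1.2]{Genevois2019}. So assume that $G$ is one-ended and not
hyperbolic. By Fact~\ref{fact:jsj}(1), the JSJ tree $T$ is not a point. Its
edge stabilizers are two-ended, since $G$ is one-ended.

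By Fact~\ref{fact:osin}(3), $G$ does not commensurate a two-ended subgroup.
Hence $T$ has at least two cylinders, and $T_c$ is not a point. As $T_c$ is
minimal and $G$ is finitely generated, some $h\in G$ is loxodromic on $T_c$.
Its axis contains five consecutive vertices $x,Y,v,Y',x'$, where $Y\neq Y'$ are
cylinders. An element fixing $x$ and $x'$ also fixes $v$, so in $T$ it fixes
the segments $[x,v]\subseteq Y$ and $[v,x']\subseteq Y'$. Thus
$\Stab(x)\cap\Stab(x')$ lies in two non-commensurable two-ended groups, and is
finite. By \cite[Corollary~4.3]{MinasyanOsin2015}, $h$ is WPD for the action of
$G$ on $T_c$.

By Fact~\ref{fact:elementary}(2), $G$ contains independent loxodromic
isometries of $T_c$. Together with minimality, this implies that only the
identity isometry commutes with $G$ \cite[Lemma~2.1]{GenevoisHorbez2021}. So
the isometry associated with $\varphi$ in Fact~\ref{fact:jsj}(2) is unique.
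These isometries therefore define an action of $\Aut(G)$ on $T_c$ in which
$\ad(g)$ acts as $g$. Now apply Corollary~\ref{cor:invariant-space}.
\end{proof}

\subsection{Groups which do not split}
The next proposition is an instance of the Bestvina--Paulin method. Limit trees
of acylindrical actions are studied in general by Groves and Hull
\cite{GrovesHull2019}. We give the argument for automorphisms, where it is
short.

\begin{proposition}\label{prop:displacement}
Let $G$ have a non-elementary acylindrical action on a hyperbolic space $X$,
and let $S$ be a finite generating set of $G$. If $G$ does not split over a
virtually cyclic subgroup, then
\[
 \sup_{\varphi\in\Aut(G)}\ \inf_{x\in X}\ \max_{s\in S}\
 d(x,\varphi(s)x)<\infty.
\]
\end{proposition}

\begin{proof}
Suppose that there are automorphisms $\varphi_n$ for which the displayed
infimum $\lambda_n$ tends to infinity. Choose points $o_n$ realizing it up to
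an error of $1$, and fix a non-principal ultrafilter. The ultralimit of the
spaces $(X,d/\lambda_n,o_n)$ is an $\R$-tree. The group $G$ acts on it through
the maps $\varphi_n$, and the choice of $\lambda_n$ excludes a global fixed
point. Let $T$ be the minimal invariant subtree. Let $c$ be the constant of
Fact~\ref{fact:hyperbolic}, and put $m=m(4c)$.

We claim that every arc stabilizer $A$ satisfies one of the following:
\begin{enumerate}[(i)]
\item $|A|\leq m$;
\item $A$ contains a generalized loxodromic element $b$, and $A\leq E(b)$.
\end{enumerate}
Choose geodesics $\gamma_n$ in $X$ converging to the arc, and let $y_n,z_n$
divide $\gamma_n$ into thirds. Let $A_0\subseteq A$ be finite. Along the
ultrafilter, the length of $\gamma_n$ is comparable to $\lambda_n$, while the
elements of $\varphi_n(A_0)$ move its endpoints by $o(\lambda_n)$. So, for
almost every $n$, we have $d(y_n,z_n)\geq R(4c)$, and
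Fact~\ref{fact:hyperbolic}(2) applies to these elements on the middle half of
$\gamma_n$ with translation amounts $o(\lambda_n)$.

Suppose that $A$ contains no generalized loxodromic element. Then every
$\varphi_n(a)$ with $a\in A_0$ is elliptic, so it moves $y_n$ and $z_n$ by at
most $c$. Since $\varphi_n$ is injective, $|A_0|\leq m$. As $A_0$ was
arbitrary, (i) holds.

Suppose instead that $b\in A$ is generalized loxodromic, and take $A_0$ to
contain $b$. Translation amounts cancel in a commutator, so for $a\in A_0$ the
element $\varphi_n(aba^{-1}b^{-1})$ moves $y_n$ and $z_n$ by at most $4c$.
Hence $b$ has at most $m$ conjugates under $A$. Thus $C_A(b)$ has finite index
in $A$, and it lies in $E(b)$. So $A$ is virtually cyclic, and (ii) holds. This
proves the claim.

We now check the hypotheses of Fact~\ref{fact:rips}. Arc stabilizers are
virtually cyclic, hence finitely generated. An ascending chain of them either
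consists of groups of order at most $m$ or lies in a single group $E(b)$, so it
stabilizes. Suppose that $A$ is as in (ii) and $xAx^{-1}\leq A$. Then
$x\in E(b)$ by Fact~\ref{fact:elementary}(1), so $A$ and $xAx^{-1}$ have the
same finite index in $E(b)$ and are equal. Finally, $T$ is not a line.
Otherwise $G$ would be an extension of a subgroup of
$\operatorname{Isom}(\R)$ with virtually cyclic kernel, and would be amenable.

So $G$ splits over a subgroup $H$ with a normal subgroup $H_0$ as in
Fact~\ref{fact:rips}. If $H_0$ is finite, then $H$ is virtually cyclic. If
$H_0$ is infinite, it has finite index in some $E(b)$, and $H\leq E(b)$ by
Fact~\ref{fact:elementary}(1). Both cases contradict the hypothesis.
\end{proof}

\subsection{A hyperbolic Cayley graph of the automorphism group}

\begin{notation}\label{not:lipschitz}
Let $G$ have a finite generating set $S$ and an admissible family $\cP$. Put
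$\mathcal X=S\cup\bigcup\cP$ and $X=\Cay(G,\mathcal X)$, and let $|\cdot|$
denote word length with respect to $\mathcal X$. For $M\geq1$, set
\[
 \Lambda_M=\{\psi\in\Aut(G):|\psi(x)|\leq M\text{ for all }x\in\mathcal X\}.
\]
These are the automorphisms which are $M$-Lipschitz for $|\cdot|$. In
particular, $\Lambda_M\Lambda_{M'}\subseteq\Lambda_{MM'}$.
\end{notation}

Proposition~\ref{prop:displacement} controls automorphisms on finite sets only,
whereas $\mathcal X$ is usually infinite. Acylindricity bridges this gap: the
position of an elliptic subgroup is coarsely determined by a bounded number of
its elements.

\begin{lemma}\label{lem:uniform}
Suppose that $\cP$ is characteristic and that $G$ does not split over a
virtually cyclic subgroup. Then $\Aut(G)=\Inn(G)\Lambda_L$ for some $L\geq1$.
\end{lemma}

\begin{proof}
Let $c$ be the constant of Fact~\ref{fact:hyperbolic} for $X$. For each
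infinite $P\in\cP$, choose a finite set $F_P\subseteq P$ with more than $m(c)$
elements. For finite $P\in\cP$, put $F_P=P$. Apply
Proposition~\ref{prop:displacement} to $S'=S\cup\bigcup_PF_P$. We obtain
$D\geq c$ such that, for every $\varphi\in\Aut(G)$, some vertex $x\in G$ is
moved by at most $D$ by each element of $\varphi(S')$. Then
$\psi=\ad(x^{-1})\varphi$ satisfies $|\psi(s)|\leq D$ for all $s\in S'$.

Let $P\in\cP$ be infinite. The group $\psi(P)$ has bounded orbits, so some
point $z\in X$ has a $\psi(P)$-orbit of diameter at most $c$. Each element of
$\psi(F_P)$ is elliptic and moves both $1$ and $z$ by at most $D$. By
Fact~\ref{fact:hyperbolic}(2), it moves by at most $c$ every point of $[1,z]$
at distance at least $2D+c$ from both ends. There are more than $m(c)$ such
elements, so
\[
 d(1,z)\leq D':=2(2D+c)+R(c).
\]
It follows that $|\psi(p)|\leq2D'+c$ for all $p\in P$. Hence
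$\psi\in\Lambda_L$ with $L=2D'+c$, which does not depend on $\varphi$.
\end{proof}

The following lemma is a form of the \v{S}varc--Milnor argument.

\begin{lemma}\label{lem:cayley}
Suppose that $\Aut(G)=\Inn(G)\Lambda_L$. Then
$\mathcal Y=\Lambda_L\cup\ad(\mathcal X)$ generates $\Aut(G)$, and $\ad$
induces a $G$-equivariant quasi-isometry from $X$ to
$\Cay(\Aut(G),\mathcal Y)$.
\end{lemma}

\begin{proof}
We first show that for each $M$ there is $\beta(M)$ such that
\begin{equation}\label{eq:inner-bounded}
 \ad(g)\in\Lambda_M\ \Longrightarrow\ |g|\leq\beta(M).
\end{equation}
Fix independent loxodromic elements $u,v\in G$. If $\ad(g)\in\Lambda_M$, then
$u$ moves the vertex $g^{-1}$ by $|gug^{-1}|\leq M|u|$, and similarly for $v$.
So $g^{-1}$ lies in neighborhoods of $\langle u\rangle$ and $\langle v\rangle$
whose radii do not depend on $g$. By independence, these neighborhoods have
bounded intersection. This proves \eqref{eq:inner-bounded}.

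Let $\psi\in\Lambda_L$, and write $\psi^{-1}=\ad(g)\psi'$ with
$\psi'\in\Lambda_L$. Then $\ad(g^{-1})=\psi'\psi\in\Lambda_{L^2}$, so
$|g|\leq\beta(L^2)$ and $\psi^{-1}\in\Lambda_{L+2\beta(L^2)}$. Also
$\ad(x^{\pm1})\in\Lambda_3$ for $x\in\mathcal X$. Hence there is $M$ with
$\mathcal Y\cup\mathcal Y^{-1}\subseteq\Lambda_M$.

The hypothesis shows that $\mathcal Y$ generates $\Aut(G)$ and that every
automorphism is within distance $1$ of $\Inn(G)$. The map $\ad$ is clearly
$1$-Lipschitz and equivariant. For the lower bound, suppose that
$\ad(g)=\sigma_1\cdots\sigma_l$ with $l\geq1$ and
$\sigma_i\in\mathcal Y\cup\mathcal Y^{-1}$. For $0\leq i\leq l$, write
$\sigma_1\cdots\sigma_i=\ad(g_i)\psi_i$ with $\psi_i\in\Lambda_L$, choosing
$g_0=1$, $g_l=g$ and $\psi_0=\psi_l=\mathrm{id}$. Then
\[
 \ad(g_{i-1}^{-1}g_i)=\psi_{i-1}\sigma_i\psi_i^{-1}\in\Lambda_{M^3}.
\]
By \eqref{eq:inner-bounded}, we get $|g|\leq l\,\beta(M^3)$.
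\end{proof}

\begin{theorem}\label{thm:general}
If a finitely presented group $G$ has a characteristic admissible family, then
$\Aut(G)$ is acylindrically hyperbolic.
\end{theorem}

\begin{proof}
The group $G$ is acylindrically hyperbolic by admissibility. By
Proposition~\ref{prop:split}, we may assume that it does not split over a
virtually cyclic subgroup. Lemmas~\ref{lem:uniform} and~\ref{lem:cayley} then
give a Cayley graph $Y$ of $\Aut(G)$ which is $G$-equivariantly quasi-isometric
to $X$. In particular, $Y$ is hyperbolic. Any element of $G$ which is
loxodromic on $X$ is WPD for the action of $G$ on $X$, and both properties pass
to $Y$. Corollary~\ref{cor:invariant-space} completes the proof.
\end{proof}

\begin{remark}\label{rem:automatic}
Suppose that no member of an admissible family $\cP$ is virtually cyclic or
acylindrically hyperbolic. Then the same is true of their images under
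automorphisms, so $\cP$ is characteristic by Fact~\ref{fact:osin}(1).
\end{remark}

\section{Applications}\label{sec:applications}

\subsection{Special groups and hierarchically hyperbolic groups}
We refer to \cite{BHS1,BHS2} for hierarchically hyperbolic groups. Such a group
$G$ is finitely presented \cite[Corollary~7.5]{BHS2}, and acts with finitely
many orbits on its set of domains. Each domain $U$ has a \emph{standard product
region} $\mathbf P_U\subseteq G$, which is quasi-isometric to a product
$\mathbf F_U\times\mathbf E_U$ of two quasi-geodesic spaces. Let $\mathfrak U$
be the set of domains for which both factors are unbounded.

\begin{definition}\label{def:cobounded}
A hierarchically hyperbolic group $G$ has \emph{cobounded product regions} if
$\Stab_G(U)$ is at finite Hausdorff distance from $\mathbf P_U$ for each
$U\in\mathfrak U$.
\end{definition}

\begin{fact}\label{fact:abd}
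Let $\widehat G$ be obtained from a locally finite Cayley graph of a
hierarchically hyperbolic group $G$ by joining any two vertices which lie in a
common $\mathbf P_U$ with $U\in\mathfrak U$. Then $\widehat G$ is hyperbolic
and $G$ acts on it acylindrically. The action is non-elementary if $G$ is
acylindrically hyperbolic.
\end{fact}

This is the largest acylindrical action of \cite[Theorem~A]{ABD2021}. The space
is constructed in the proof of \cite[Theorem~3.7]{ABD2021}, where only the
slices parallel to $\mathbf F_U$ are coned off. The two spaces are
equivariantly quasi-isometric, because the regions $\mathbf P_U$ with
$U\in\mathfrak U$ are uniformly bounded in that cone-off by the distance
formula.

\begin{theorem}\label{thm:special}
Let $G$ be acylindrically hyperbolic. Suppose that some finite-index subgroup
$H$ of $G$ is of one of the following kinds:
\begin{enumerate}[(a)]
\item the fundamental group of a compact special cube complex;
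\item a group acting geometrically on a $\mathrm{CAT}(0)$ cube complex with a
factor system;
\item a hierarchically hyperbolic group with cobounded product regions.
\end{enumerate}
Then $\Aut(G)$ is acylindrically hyperbolic.
\end{theorem}

\begin{proof}
By \cite[Proposition~B]{BHS1}, case (a) is contained in case (b). In case (b)
we may take the factor system to be the hyperclosure of \cite{HagenSusse2020},
which is $H$-invariant and closed under parallelism. Then $H$ is hierarchically
hyperbolic \cite{BHS1}. Its domains are the parallelism classes of factors, and
$\mathbf P_U$ corresponds to the union of the factors in the class $U$. Every
vertex lies in finitely many factors. So there are finitely many $H$-orbits of
pairs $(v,U)$ with $v$ a vertex of this union, and $\Stab_H(U)$ acts
cocompactly on the union. Hence case (b) is contained in case (c).

Condition (c) passes to finite-index subgroups, and $G$ is finitely generated,
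so we may assume that $H$ is characteristic in $G$. The group $H$ is
acylindrically hyperbolic by Fact~\ref{fact:osin}(3). By
Lemma~\ref{lem:transfer}, it is enough to treat $\Aut(H)$.

Let $U_1,\dots,U_n$ represent the $H$-orbits in $\mathfrak U$, and put
$P_i=\Stab_H(U_i)$. By coboundedness, coning off the regions $\mathbf P_U$ and
coning off the left cosets of the groups $P_i$ give equivariantly
quasi-isometric graphs. So $\cP=\{P_1,\dots,P_n\}$ is admissible by
Fact~\ref{fact:abd}. Each $P_i$ is finitely generated and quasi-isometric to a
product of two unbounded quasi-geodesic spaces. It is therefore infinite and
has no Morse element. Thus it is not virtually cyclic, and by
Fact~\ref{fact:elementary}(3) it is not acylindrically hyperbolic. Now
Remark~\ref{rem:automatic} and Theorem~\ref{thm:general} apply.
\end{proof}

\subsection{Twisted conjugacy and quasimorphisms}
The following known consequences apply to every group in
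Theorems~\ref{thm:intro-general} and~\ref{thm:intro-special}, and to every
Coxeter group satisfying the conditions of Theorem~\ref{thm:intro-coxeter}.

\begin{fact}\label{fact:consequences}
Suppose that $G$ and $\Aut(G)$ are acylindrically hyperbolic.
\begin{enumerate}[(1)]
\item $G$ has property $R_\infty$.
\item The space of $\Aut(G)$-invariant homogeneous quasimorphisms on $G$ is
infinite-dimensional.
\item A semidirect product $G\rtimes Q$ is acylindrically hyperbolic if and
only if the induced map $Q\to\Out(G)$ has finite kernel.
\end{enumerate}
\end{fact}

\begin{proof}
Item (2) is due to Fournier-Facio and Wade \cite{FournierFacioWade2023}, and
item (3) is \cite[Theorem~1.5]{Genevois2019}. For (1) we recall an argument of
Delzant from \cite{LevittLustig2000}; see also \cite[Remark~12]{Soroko2026}.

Fix a non-elementary acylindrical action of $\Aut(G)$, and let
$\varphi\in\Aut(G)$. If $g'=xg\varphi(x)^{-1}$, then $\ad(g')\varphi$ is
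conjugate to $\ad(g)\varphi$. So it suffices to show that stable translation
length is unbounded on the coset $\Inn(G)\varphi$. Since $\Inn(G)$ acts
non-elementarily, there are a loxodromic $h\in\Inn(G)$ and an element $\psi$ of
this coset with $\psi h^+\neq h^-$. Apply Fact~\ref{fact:hyperbolic}(1) to the
orbit of a fixed base point under $h^n\psi$. The Gromov products are bounded
independently of $n$, as in \eqref{eq:corners}, so the stable translation
length of $h^n\psi$ tends to infinity.
\end{proof}

\begin{corollary}\label{cor:coxeter-applications}
Let $W$ be a finitely generated Coxeter group which is not virtually abelian.
Then $W$ has property $R_\infty$, and its space of $\Aut(W)$-invariant
homogeneous quasimorphisms is infinite-dimensional.
\end{corollary}

\begin{proof}
Write $W=W_1\times\dots\times W_k\times A$, where $A$ is the product of the
finite and affine components and $W_1,\dots,W_k$ are the other components. Then
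$k\geq1$. By Facts~\ref{fact:irreducible} and~\ref{fact:osin}, each $W_i$ is
centerless and directly indecomposable, and has no non-trivial amenable normal
subgroup. So $A$ is the largest amenable normal subgroup of $W$, and is
characteristic. Both conclusions lift from a quotient by a characteristic
subgroup, so we may assume that $A=1$. Every automorphism of $W$ then permutes
the factors $W_i$, as they are centerless and directly indecomposable. By
Theorem~\ref{thm:coxeter}, Fact~\ref{fact:consequences} applies to each factor.

Let $\varphi\in\Aut(W)$. After renumbering, the orbit of $W_1$ under $\varphi$
consists of the factors $W_i=\varphi^{i-1}(W_1)$ for $1\leq i\leq l$. Identify
$W_i$ with $W_1$ through $\varphi^{i-1}$, and put $\theta=\varphi^l|_{W_1}$. On
these coordinates,
\[
 \varphi(w_1,\dots,w_l)=(\theta(w_l),w_1,\dots,w_{l-1}).
\]
The map $W\to W_1$ given by $w\mapsto w_l\cdots w_1$ is surjective, and it
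sends $xw\varphi(x)^{-1}$ to $x_l(w_l\cdots w_1)\theta(x_l)^{-1}$. Since
$\theta$ has infinitely many twisted conjugacy classes, so does $\varphi$.

Finally, let $q$ be an $\Aut(W_1)$-invariant homogeneous quasimorphism on
$W_1$. Transport it to each factor $W_i$ isomorphic to $W_1$. By invariance,
the resulting map $q_i$ does not depend on the chosen isomorphism. Hence
$w\mapsto\sum_iq_i(w_i)$, summed over these factors, is an $\Aut(W)$-invariant
homogeneous quasimorphism extending $q$. The second assertion now follows from
Fact~\ref{fact:consequences}(2).
\end{proof}

\end{document}
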